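\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\g}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}
\newcommand{\GG}{\mathfrak G}
\newcommand{\TT}{\mathfrak T}
\newcommand{\zz}{\mathfrak C}
\newcommand{\xx}{\mathfrak X}
\newcommand{\xn}{\mathfrak X_{\mathrm{norm}}}
\newcommand{\tg}{{\widetilde{\mathfrak g}}}
\newcommand{\tgg}{{\widetilde{\mathfrak G}}}
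\newcommand{\tx}{{\widetilde{\mathfrak X}}}
\newcommand{\bb}{\mathscr B}
\newcommand{\cA}{\mathscr A}
\newcommand{\cC}{\mathscr C}
\newcommand{\cK}{\mathscr K}
\newcommand{\dd}{\mathscr D}
\newcommand{\oo}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\mm}{\mathcal M}
\newcommand{\D}{\mathsf D}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{The isospectral commuting variety and Nakano vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a complex reductive Lie algebra. Ginzburg identified the associated graded of the Harish-Chandra $\dd$-module, for its Hodge filtration, with the structure sheaf of the normalized isospectral commuting variety. He concluded that this variety is Cohen--Macaulay with trivial canonical sheaf. We give a short proof of both results that does not use the theorems of Saito on Hodge modules. The main point is that the Grothendieck--Springer resolution $\tg$ satisfies $H^p(\tg,\Omega^q)=0$ for $p+q>\dim\g$, by classical Hodge theory. This bounds the cohomology of a self-dual Koszul complex on one side, and duality bounds it on the other.
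\end{abstract}

\maketitle

\section{The isospectral commuting variety}

\subsection{Commuting pairs}
Fix a connected reductive group $G$ over $\C$, a Borel subgroup $B$ and a maximal torus $T\subset B$. Their Lie algebras are $\g\supset\fb\supset\ft$, the Weyl group is $W$, and $\fn=[\fb,\fb]$. We write $gx$ for the adjoint action, $\g_x$ for the centralizer of $x$, and $x\mapsto\bar x$ for the projection $\fb=\ft\oplus\fn\to\ft$. Put
\[
n=\dim\g,\qquad r=\dim\ft,\qquad m=n+r,\qquad \GG=\g\times\g,\qquad \TT=\ft\times\ft .
\]
An element $x\in\g$ is \emph{regular} if $\dim\g_x=r$. Let $\g^r$, resp.\ $\g^{rs}$, be the set of regular, resp.\ regular semisimple, elements, and let $\ft^r=\ft\cap\g^r$.

\begin{defn}\label{xdef}
The \emph{isospectral commuting variety} is the set
\[
\xx=\{(x,y,t_1,t_2)\in\GG\times\TT\ \mid\ [x,y]=0,\ \ P(x,y)=P(t_1,t_2)\ \text{ for all }P\in\C[\GG]^G\},
\]
with its reduced scheme structure. Its normalization is denoted by $\xn$.
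\end{defn}

In terms of the commuting scheme $\zz\subset\GG$, this is $[\zz\times_{\zz/\!/G}\TT]_{\mathrm{red}}$. The irreducibility of $\xx$ will come out of the proof.

Let $Y=\g\times\ft$, and choose a nondegenerate invariant symmetric form $\langle-,-\rangle$ on $\g$. We regard $(x,y,t_1,t_2)$ as the covector $\langle y,-\rangle-\langle t_2,-\rangle$ at the point $(x,t_1)\in Y$. Thus $\GG\times\TT=T^*Y=\Spec S$, where $S$ is a polynomial ring in $2m$ variables. We do not distinguish a quasi-coherent sheaf on $Y$, or on $T^*Y$, from its module of global sections.

\subsection{The Grothendieck--Springer resolution and a DG algebra}\label{gs}
Let $\bb=G/B$ and $\tg=G\times_B\fb$. The variety $\tg$ is smooth of dimension $n$, and there is a projective morphism
\[
\pi=(\mu,\nu):\ \tg\to Y,\qquad [g,x]\mapsto(gx,\bar x).
\]
The tangent bundle $\cT_\tg$ is an extension of the bundles associated with the $B$-modules $\g/\fb$ and $\fb$. Since $B$ acts trivially on $\wedge^n\g$, a constant volume form $dx$ on $\g$ gives a nowhere vanishing $G$-invariant $n$-form $\omega$ on $\tg$.

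We use the standard isomorphisms
\begin{equation}\label{kostant}
\tg^{rs}:=\mu^{-1}(\g^{rs})\cong G/T\times\ft^r,
\qquad
\pi:\ \mu^{-1}(\g^r)\iso\g^r\times_{\ft/W}\ft ,
\end{equation}
cf.\ \cite[\S3.1]{CG}. For the second one, recall that $\g^r\to\ft/W$ is smooth \cite{Ko} and that a regular element lies in finitely many Borel subalgebras. So the map is finite and birational onto a smooth variety.

Next, let $\tgg=G\times_B(\fb\times\fb)$, with projection $\mathfrak q:\tgg\to\bb$. The bracket takes $\fb\times\fb$ to $\fn=(\g/\fb)^*$, so it defines a section $\kappa$ of $\mathfrak q^*\Omega^1_\bb$. Let $\tx\subset\tgg$ be the zero scheme of $\kappa$. Let $\cA$ be the Koszul DG algebra of $\kappa$. It has $\wedge^i\mathfrak q^*\cT_\bb$ in degree $-i$, and its differential is contraction with $\kappa$. The group $\C^\times\times\C^\times$ dilates the two copies of $\fb$, and we give the generators of $\cA$ bidegree $(1,1)$.

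\subsection{The Harish-Chandra module}\label{hc}
Let $\D=\dd(Y)=\dd(\g)\otimes\dd(\ft)$ be the algebra of polynomial differential operators on $Y$. For the order filtration $F$ we have $\gr\D=S$. Write $u\mapsto u^\top$ for the anti-involution that fixes functions and negates constant vector fields. Let $\delta\in\C[\ft]$ be the product of the positive roots.

Differential operators on $\g$ lift along the \'etale map $\mu:\tg^{rs}\to\g$. The lift of $u\in\dd(\g)^G$ preserves $\C[\tg^{rs}]^G=\nu^*\C[\ft^r]$. The \emph{radial part} of $u$ is the operator on $\ft^r$ defined by
\begin{equation}\label{rad}
u\circ\nu^*\circ\delta^{-1}=\nu^*\circ\delta^{-1}\circ\rad(u).
\end{equation}
It belongs to $\dd(\ft)^W$, by Harish-Chandra \cite{HC}. For $a\in\g$, let $\ad a$ be the vector field $x\mapsto[a,x]$.

\begin{defn}
The \emph{Harish-Chandra module} is $\mm=\D/I$, where $I$ is the left ideal generated by the elements $\ad a\otimes1$, $a\in\g$, and $u\otimes1-1\otimes\rad(u)^\top$, $u\in\dd(\g)^G$.
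\end{defn}

\begin{rem}
The transposition is suppressed in the notation of \cite{Gi1}. It is needed already for a torus, where $\mm$ is the module of delta functions on the diagonal.
\end{rem}

We recall how the Hodge filtration is defined. The filtered direct image under $\pi$ of the right $\dd$-module $\Omega^n_\tg$ is computed by the following complex of sheaves of right $\D$-modules on $\tg$, see \cite[\S2.3]{Sa}:
\begin{equation}\label{dr}
\begin{gathered}
\cC^j=\Omega_\tg^{n+j}\otimes_{\C[Y]}\D,\qquad
F_k\cC^j=\Omega_\tg^{n+j}\otimes_{\C[Y]}F_{k+j}\D\qquad(-n\le j\le0),\\
d(\alpha\otimes u)=d\alpha\otimes u+\sum\nolimits_i\,(\pi^*dz_i\wedge\alpha)\otimes\partial_{z_i}u .
\end{gathered}
\end{equation}
Here the $z_i$ are linear coordinates on $Y$. Let $N=\HH^0(\tg,\cC)$, made into a left $\D$-module by means of $\top$. Let $F_kN$ be the image of $\HH^0(\tg,F_k\cC)$, and let $e\in F_0N$ be the class of $\omega\otimes1$.

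\begin{prop}\label{hk}
The $\D$-module $N$ is simple, and $u\mapsto ue$ induces an isomorphism $\mm\iso N$.
\end{prop}

This is due to Hotta and Kashiwara \cite{HK}, who use a slightly different presentation of $\mm$. We reprove it in \S\ref{hkpf}. By Schur's lemma, the isomorphism is unique up to a scalar. The \emph{Hodge filtration} on $\mm$ is the filtration that corresponds to $F_\bullet N$. In \cite[\S5.4]{Gi1} the same filtered direct image is formed in two steps, through $\bb\times Y$, with the same normalization.

\subsection{Main results}
We prove the following three theorems of Ginzburg \cite{Gi1,Gi2}.

\begin{thm}\label{mthm}
There is a natural isomorphism of $S$-algebras $\C[\xn]\iso\gr^{\mathrm{Hodge}}\mm$. It sends $1$ to the symbol of the generator of $\mm$.
\end{thm}

We will see that $\gr^{\mathrm{Hodge}}\mm$ has exactly one $S$-algebra structure whose unit is this symbol, so the statement is unambiguous.

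\begin{thm}\label{gor}
The variety $\xn$ is Cohen--Macaulay and Gorenstein, and its canonical sheaf is trivial.
\end{thm}

\begin{thm}\label{dg}
The groups $\HH^k(\tgg,\cA)$ vanish for $k\ne0$, and $\HH^0(\tgg,\cA)\cong\C[\xn]$ as algebras with an action of $G\times\C^\times\times\C^\times$.
\end{thm}

Theorem \ref{gor} was conjectured by Haiman \cite[Conjecture 7.2.3]{Ha2}. Ginzburg credits the formulation of Theorem \ref{dg} to Arinkin.

\subsection{Relation to earlier work}
Ginzburg starts from the Hotta--Kashiwara theorem, which places the direct image $\dd$-module in degree zero. He transfers this to $\cA$ by Saito's strictness theorem and Laumon's formula. We argue in the opposite direction. We replace $\cA$ by a quasi-isomorphic Koszul complex whose terms are pulled back from the sheaves $\Omega^q_\tg$. For this complex, the vanishing of positive cohomology can be checked term by term. Duality then gives the rest of the vanishing and the Cohen--Macaulay property. Theorems \ref{gor} and \ref{dg} are thus proved without $\dd$-modules, and strictness and Proposition \ref{hk} are deduced afterwards. The theorems of Richardson, Joseph and Premet on commuting pairs that are used in \cite{Gi1} are not needed either.

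Several ingredients are borrowed. The algebra $\cA$, its self-duality, its interpretation by conormal bundles, and the comparison with $\xn$ on the set where $x$ or $y$ is regular all come from \cite{Gi1}. The last of these goes back to \cite{Ha1}. The vanishing theorem for semismall maps is due to Esnault and Viehweg \cite{EV}. The link between vanishing of this kind and filtered direct images is familiar, see e.g.\ \cite{MP}. For an earlier use of cohomological bounds and duality to obtain Cohen--Macaulay sheaves in Springer theory, see \cite[\S2.6]{BR}.

Two recent papers prove related results by different means. Propp \cite{Pr} shows that coherent Springer sheaves lie in degree zero, using the noncommutative Springer resolution. Sempliner and Yang \cite{SY} show that the scheme $\zz$ itself is normal and Cohen--Macaulay, using the categorical local Langlands correspondence. We neither use nor recover these results.

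\section{A Koszul complex}

\subsection{Differential forms on $\tg$}
Hodge theory enters only through the following version of the Akizuki--Nakano theorem.

\begin{prop}\label{ev}
Let $X$ be a smooth projective variety of pure dimension $n$, and let $f:X\to\PP$ be a morphism to a projective space with $\dim(X\times_\PP X)\le n$. Then $R^pf_*\Omega^q_X=0$ for $p+q>n$.
\end{prop}

This follows from \cite[Theorem 2.4]{EV}, as observed in \cite[\S2.1]{dCM}. A complete proof is given in \S\ref{evpf}.

\begin{cor}\label{forms}
We have $H^p(\tg,\Omega^q_\tg)=0$ for $p+q>n$.
\end{cor}

\begin{proof}
Compactify $\mu$ to the map
\[
f:\ X=G\times_B\PP(\fb\oplus\C)\longrightarrow\PP=\PP(\g\oplus\C).
\]
Consider the projection $X\times_\PP X\to\bb\times\bb$. The $G$-orbit indexed by $w\in W$ has dimension $\dim\bb+\ell(w)$. The fiber over a point $(\fb',\fb'')$ of this orbit is $\PP((\fb'\cap\fb'')\oplus\C)$, of dimension $\dim\fb-\ell(w)$. The two numbers add up to $n$, so Proposition \ref{ev} applies. Now take sections over the affine open set $\g\subset\PP$, whose preimage is $\tg$.
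\end{proof}

\subsection{The complex $\cK$}\label{kos}
Let $Z=\tg\times Y^*$ be the total space of $\pi^*T^*Y$. It is smooth of dimension $n+m$, its canonical bundle is trivial, and the map
\[
\Pi=\pi\times\mathrm{Id}:\ Z\to Y\times Y^*=T^*Y
\]
is projective. Let $\rho:Z\to\tg$ be the projection. Pulling back covectors along $\pi$ defines a section $s$ of $\rho^*\Omega^1_\tg$. In coordinates, $s=\sum_i\zeta_i\,\pi^*dz_i$, where $\zeta_i\in\C[Y^*]$ is the symbol of $\partial_{z_i}$.

Let $\cK$ be the Koszul DG algebra of $s$, with $\wedge^i\rho^*\cT_\tg$ in degree $-i$. Contraction with $\omega$, with suitable signs, gives an isomorphism of complexes
\begin{equation}\label{wedge}
\cK\cong(\rho^*\Omega_\tg^{n+\bullet},\ s\wedge-),\qquad 1\mapsto\omega .
\end{equation}
Since $\cK^{-n}\cong\oo_Z$, multiplication also gives an isomorphism $\cK^\vee\cong\cK[-n]$.

\begin{lem}\label{compare}
There is a closed embedding $\tgg\subset Z$ on which $\Pi$ is the map $[g,x,y]\mapsto(gx,gy,\bar x,\bar y)$. The zero scheme of $s$ is $\tx$, and restriction to $\tgg$ induces a quasi-isomorphism of DG algebras $\cK\to\cA$.
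\end{lem}

\begin{proof}
Write $Z=G\times_B(\fb\times\g\times\ft)$, with $B$ acting trivially on $\ft$, so that $\Pi[g,x,y,t]=(gx,gy,\bar x,t)$. A pair $(a,b)\in\g\oplus\fb$ gives a tangent vector to $\tg$ at $[1,x]$, which $d\pi$ sends to $([a,x]+b,\bar b)$. At the point $[1,x,y,t]$ we therefore have
\[
s(a,b)=\langle y,[a,x]+b\rangle-\langle t,\bar b\rangle=\langle a,[x,y]\rangle+\langle b,y-t\rangle .
\]
So the restriction $s'$ of $s$ to the vectors tangent to the fibers of $\tg\to\bb$ is given by the surjective linear map $(x,y,t)\mapsto y-t\in\g/\fn=\fb^*$. Hence $s'$ is a regular section. Its zero scheme is the subbundle $\{y\in\fb,\ t=\bar y\}=\tgg$, and on this subbundle $s$ equals $\kappa$.

It follows that $\rho^*\cT_\tg\to\mathfrak q^*\cT_\bb$ extends to a map of DG algebras $\cK\to\cA$. Locally on $Z$ we may split the tangent bundle and write $s=(s',s'')$. Our map is then the Koszul resolution of $\oo_\tgg$ given by $s'$, tensored with the Koszul complex of $s''$. So it is a quasi-isomorphism.
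\end{proof}

Let $U\subset\GG\times\TT$ be the open set where at least one of $x,y$ is regular. Put $\xx^{rr}=\xx\cap U$ and $\tx^{rr}=\tx\cap\Pi^{-1}(U)$. The next lemma is all that we need to know about commuting pairs. Its proof is elementary and is given in \S\ref{geompf}.

\begin{lem}\label{geom}
{\rm(i)} As sets, $\Pi(\tx)=\xx$.

{\rm(ii)} We have $\dim\xx\le m$ and $\dim(\xx\smallsetminus U)\le m-2$.

{\rm(iii)} The scheme $\tx^{rr}$ is smooth and irreducible of dimension $m$, and $\Pi$ maps it isomorphically onto $\xx^{rr}$.
\end{lem}

\subsection{Vanishing and duality}
Put $R=\HH^0(Z,\cK)$. This is an $S$-algebra.

\begin{prop}\label{key}
We have $\HH^k(Z,\cK)=0$ for $k\neq0$. Furthermore, $\Ext^i_S(R,S)=0$ for $i\ne m$, and $\Ext^m_S(R,S)\cong R$ as $S$-modules.
\end{prop}

\begin{proof}
Let $C=\mathbf R\Gamma(Z,\cK)$. By \eqref{wedge}, there is a spectral sequence
\[
H^p(\tg,\Omega^q_\tg)\otimes\C[Y^*]\ \Longrightarrow\ H^{p+q-n}(C).
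\]
So Corollary \ref{forms} gives $H^k(C)=0$ for $k>0$.

The map $\Pi$ is proper and $\cK$ is exact off $\tx$. Hence each $H^k(C)$ is a finitely generated $S$-module supported on $\Pi(\tx)=\xx$. This set has codimension at least $m$, so
\begin{equation}\label{grade}
\Ext^i_S(H^k(C),S)=0\qquad\text{for } i<m .
\end{equation}
Both $Z$ and $T^*Y$ have trivial canonical bundles. Grothendieck duality for $\Pi$ therefore reads
\[
\mathbf R\!\Hom_S(C,S[2m])\cong\mathbf R\Gamma(Z,\cK^\vee[n+m])\cong C[m].
\]
We obtain a second spectral sequence
\[
\Ext^i_S(H^{-j}(C),S)\ \Longrightarrow\ H^{i+j-m}(C).
\]
Its nonzero terms have $j\ge0$, by the first paragraph, and $i\ge m$, by \eqref{grade}. Hence $H^k(C)=0$ for $k<0$ as well. Thus $C\cong R$, and the duality isomorphism becomes $\mathbf R\!\Hom_S(R,S)\cong R[-m]$.
\end{proof}

\subsection{Proof of Theorems \ref{gor} and \ref{dg}}\label{gorpf}
The augmentation $\cK\to\oo_\tx$ gives algebra maps $S\to R\to\Gamma(\tx,\oo_\tx)$. An element of $S$ that annihilates $R$ must therefore vanish on $\Pi(\tx)$. So the support of $R$ is all of $\xx$.

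By Proposition \ref{key}, the module $R$ has projective dimension $m$ at each closed point of $\xx$. By the Auslander--Buchsbaum formula it has depth $m$ there. Since $\dim\xx\le m$, the module $R$ is Cohen--Macaulay and $\xx$ has pure dimension $m$. Lemma \ref{geom} now shows that $\xx^{rr}$ is dense in $\xx$, with complement of codimension at least two. In particular, $\xx$ is irreducible.

On $\Pi^{-1}(U)$, the zero scheme of $s$ has codimension $n$, which is the rank of $\rho^*\Omega^1_\tg$. So $\cK$ is a resolution of $\oo_{\tx^{rr}}$ there. By Lemma \ref{geom}(iii), the augmentation induces an isomorphism $R|_U\cong\oo_{\xx^{rr}}$. Sections of a Cohen--Macaulay module, resp.\ functions on a normal variety, extend uniquely across a closed subset of codimension at least two in the support. As $\xx^{rr}$ is smooth, we get isomorphisms of $S$-algebras
\begin{equation}\label{norm}
R\iso\C[\xx^{rr}]\xleftarrow{\ \sim\ }\C[\xn].
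\end{equation}
Together with Lemma \ref{compare} and Proposition \ref{key}, this proves Theorem \ref{dg}. The isomorphism is equivariant because the augmentation $\cA\to\oo_\tx$ and the restriction maps are.

We have also shown that $\xn=\Spec R$ is Cohen--Macaulay. Its canonical module is $\Ext^m_S(R,S)$, and Proposition \ref{key} gives an $S$-linear isomorphism $\theta:R\to\Ext^m_S(R,S)$. It remains to see that $\theta$ is $R$-linear. Since normalization is birational,
\begin{equation}\label{denom}
\text{for each $a\in R$ there is $f\in S$, nonzero on $\xx$, such that $fa\in S\cdot1$.}
\end{equation}
For such an $f$ we have $f\cdot(\theta(a)-a\theta(1))=0$. Now $f$ acts injectively on the domain $R$, hence on $\Ext^m_S(R,S)$. So $\theta(a)=a\theta(1)$. The canonical module is thus free of rank one, and Theorem \ref{gor} follows.\qed

\section{The Hodge filtration on the Harish-Chandra module}

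\subsection{Strictness}\label{strict}
In the differential of \eqref{dr}, the term $d\alpha\otimes u$ lowers the filtration, and the other term induces $s\wedge-$ on the associated graded complex. Hence $\gr\cC\cong\rho_*\cK$, by \eqref{wedge}. The map $\rho$ is affine, so Proposition \ref{key} gives $\HH^j(\tg,\gr_k\cC)=0$ for all $k$ and all $j\neq0$.

We have $F_{-1}\cC=0$. By induction on $k$, the groups $\HH^j(\tg,F_k\cC)$ vanish for $j\ne0$, and the sequences
\[
0\to\HH^0(\tg,F_{k-1}\cC)\to\HH^0(\tg,F_k\cC)\to\HH^0(\tg,\gr_k\cC)\to0
\]
are exact. Cohomology on a noetherian space commutes with direct limits. So $F_kN=\HH^0(\tg,F_k\cC)$, these subspaces exhaust $N$, and \eqref{norm} yields
\begin{equation}\label{grN}
\gr N\cong R\cong\C[\xn],\qquad \gr e\mapsto1 .
\end{equation}
This is $S$-linear for the action that comes from the right $\D$-module structure. After multiplying it by $(-1)^k$ on $\gr_kN$, it is $S$-linear for the action that comes from the left one. In particular, $F_\bullet N$ is a good filtration, and the characteristic cycle of $N$ is $\xx$ with multiplicity one.

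\subsection{Proof of Proposition \ref{hk}}\label{hkpf}
We use two textbook facts about finitely generated $\D$-modules, see \cite[Ch.~2]{HTT}. The first is Bernstein's inequality: the characteristic variety of a nonzero module has dimension at least $m$. The second is that, for modules with characteristic variety inside $\xx$, the multiplicity along $\xx$ is independent of the good filtration and additive in exact sequences.

\smallskip
\emph{Step 1: $N$ is simple.} Let $N'\subset N$ be a nonzero submodule, with the induced filtration. Then $\gr N'$ is a nonzero submodule of $R$, and $R$ is torsion free of rank one over $\C[\xx]$. So the support of $\gr(N/N')$ has dimension less than $m$. Hence $N'=N$.

\smallskip
\emph{Step 2: $Ie=0$.} Let $\D$ act on $V=\Hom_\C(\C[\ft],\C[\tg^{rs}])$ by $(u\otimes v)\phi=u\circ\phi\circ v^\top$. Define a map $\Gamma(\tg^{rs},\cC^0)\to V$ by
\[
(f\,\mu^*dx)\otimes(u\otimes v)\ \longmapsto\ u^\top\circ f\circ\nu^*\circ v,\qquad f\in\C[\tg^{rs}].
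\]
It is well defined and linear for the left actions of $\D$. Use linear coordinates $x_i$ on $\g$ as \'etale coordinates on $\tg^{rs}$, with vector fields $\partial_i$. Let $\tau_j$ be linear coordinates on $\ft$. Our map sends the boundary of $(f\,\iota_{\partial_i}\mu^*dx)\otimes1$ to
\[
\partial_i(f)\circ\nu^*-\partial_i\circ f\circ\nu^*+\sum\nolimits_j f\,\partial_i(\nu^*\tau_j)\circ\nu^*\circ\partial_{\tau_j},
\]
which is zero by the chain rule. So it kills all boundaries. Since $\tg^{rs}$ is affine, we obtain a map of $\D$-modules $\Phi:N\to\HH^0(\tg^{rs},\cC)\to V$.

At a point $[1,t]$ with $t\in\ft^r$, the map $d\mu$ is the identity on $\fb$ and induces $a\mapsto[a,t]$ on $\g/\fb$. Hence $\mu^*dx=\pm(\nu^*\delta)\,\omega$, and $\Phi(e)=\pm\nu^*\circ\delta^{-1}$. This is nonzero, so $\Phi$ is injective by Step 1. The operator $\Phi(e)$ takes values in $G$-invariant functions, so it is killed by $\ad a\otimes1$. It is killed by the other generators of $I$ by \eqref{rad}. Thus $Ie=0$, and we have a surjection $\mm\to N$.

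\smallskip
\emph{Step 3: this surjection is injective.} Let $J\subset S$ be the ideal generated by the equations in Definition \ref{xdef}. We claim that $J\subset\gr I$. The symbol of $\ad a$ is $\langle a,[x,y]\rangle$. A polynomial $P\in\C[\GG]^G$ that is homogeneous of degree $k$ in $y$ is the symbol of some $u\in F_k\dd(\g)^G$. Then $\rad(u)$ has order at most $k$ and symbol $P|_\TT$. Indeed, one computes symbols by iterated commutators with polynomials $p\in\C[\g]^G$, whose gradients at a point of $\ft^r$ fill out $\ft$. With our sign convention for $T^*Y$, the degree $k$ symbol of $u\otimes1-1\otimes\rad(u)^\top$ is therefore $P(x,y)-P(t_1,t_2)$. This proves the claim.

Next, $\Spec S/J$ is reduced where $x\in\g^{rs}$. On this set, the equations $p(x)=p(t_1)$ and $[x,y]=0$ cut out the smooth scheme
\[
\{(gt_1,gh,t_1,t_2)\}\cong G/T\times\ft^r\times\ft\times\ft ,
\]
by \eqref{kostant} and because $\ad x$ has constant rank. On this scheme, the equations attached to $P(x,y)=dp_x(y)$ read $dp_{t_1}(h-t_2)=0$. Since $\ft^r\to\ft/W$ is \'etale, they cut out the smooth subscheme $h=t_2$, on which all the other equations hold.

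For the order filtration, $\gr\mm$ is a quotient of $S/J$. So the characteristic variety of $\mm$ lies in $\xx$, and the multiplicity is at most one. The kernel of $\mm\to N$ then has multiplicity zero along $\xx$, and it vanishes by Bernstein's inequality.\qed

\subsection{Proof of Theorem \ref{mthm}}
Proposition \ref{hk} and \eqref{grN} give an $S$-linear isomorphism $\C[\xn]\iso\gr^{\mathrm{Hodge}}\mm$ that sends $1$ to the symbol of the generator. Recall that $R=\C[\xn]$ is a domain. By \eqref{denom}, an $S$-linear endomorphism of $R$ is determined by its value at $1$. So our isomorphism is the only one with this property. For the same reason, any $S$-bilinear product $*$ on $R$ with unit $1$ is the usual one, since the maps $a\mapsto a*b$ and $a\mapsto ab$ agree at $1$. This applies in particular to the product on $\gr^{\mathrm{Hodge}}\mm$ constructed in \cite{Gi1}. Hence our isomorphism is an isomorphism of algebras.\qed

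\section{Two auxiliary results}

\subsection{Proof of Proposition \ref{ev}}\label{evpf}
We follow Ramanujam's derivation of Nakano vanishing from the Lefschetz hyperplane theorem \cite{Ra}. Put $L=f^*\oo(1)$. We first prove, by induction on $n$, that
\begin{equation}\label{nak}
H^p(X,\Omega^q_X\otimes L^{-1})=0\qquad\text{for }p+q<n .
\end{equation}
For $n=0$ there is nothing to prove. Let $n>0$, let $H\subset\PP$ be a general hyperplane, and put $E=f^{-1}(H)$. By Bertini's theorem, $E$ is smooth of pure dimension $n-1$. The preimage of $H$ in $X\times_\PP X$ contains no irreducible component of that scheme. So $\dim(E\times_\PP E)\le n-1$, and the induction hypothesis applies to $E$.

By assumption, the set of points of $\PP$ whose fiber has dimension at least $k$ has dimension at most $n-2k$. So the support of $R^jf_*\C$ has dimension at most $n-j$. Artin's theorem \cite[Theorem 3.1.13]{La} says that a constructible sheaf on an affine variety of dimension $d$ has no cohomology in degrees above $d$. Hence $H^i(\PP\smallsetminus H,R^jf_*\C)=0$ for $i+j>n$, and therefore $H^k(X\smallsetminus E,\C)=0$ for $k>n$. By Poincar\'e duality, $H^k(X,E;\C)=0$ for $k<n$. The Hodge decomposition now shows that the composite
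\[
H^p(X,\Omega^q_X)\xrightarrow{\ \alpha\ }H^p(E,\Omega^q_X|_E)\xrightarrow{\ \beta\ }H^p(E,\Omega^q_E)
\]
is injective for $p+q<n$ and bijective for $p+q<n-1$.

Consider the exact sequences
\begin{gather*}
0\to\Omega^{q-1}_E\otimes L^{-1}\to\Omega^q_X|_E\to\Omega^q_E\to0,\\
0\to\Omega^q_X\otimes L^{-1}\to\Omega^q_X\to\Omega^q_X|_E\to0 .
\end{gather*}
By the first sequence and the induction hypothesis, $\beta$ is injective for $p+q<n$. So $\alpha$ is injective for $p+q<n$ and surjective for $p+q<n-1$. The second sequence then gives \eqref{nak}.

Composing $f$ with a Veronese embedding does not change $X\times_\PP X$. So \eqref{nak} holds with $L^k$ in place of $L$, for every $k\ge1$. By Serre duality, $H^p(X,\Omega^q_X\otimes L^k)=0$ for $p+q>n$. For large $k$, Serre's theorems show that this group is the space of sections of $(R^pf_*\Omega^q_X)(k)$, and that this sheaf is generated by its sections. Hence the sheaf is zero.\qed

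\subsection{Proof of Lemma \ref{geom}}\label{geompf}
We write $x=x_s+x_n$ for the Jordan decomposition.

\smallskip
(i) Let $x,y\in\fb$. A regular dominant cocharacter of $T$ contracts $(x,y)$ to $(\bar x,\bar y)$, so every invariant polynomial takes the same value on the two pairs. Thus $\Pi(\tx)\subset\xx$.

Conversely, let $(x,y,t_1,t_2)\in\xx$. Both sets are $G$-stable, so we may conjugate $(x,y)$ freely. The elements $x_s,y_s,x_n,y_n$ commute, and we may assume that $x_s,y_s\in\ft$. Apply the equations of $\xx$ to the polynomials $p(x+cy)$, with $p\in\C[\g]^G$ and $c\in\C$. We find that $x_s+cy_s=w_c(t_1+ct_2)$ for some $w_c\in W$. Two different values of $c$ give the same $w_c$. After a further conjugation we therefore have $(x_s,y_s)=(t_1,t_2)$.

Now $x_n$ and $y_n$ are commuting nilpotent elements of the Levi subalgebra $\fl=\g_{t_1}\cap\g_{t_2}$. The corresponding Levi subgroup fixes $t_1$ and $t_2$. It conjugates the pair $x_n,y_n$ into the Borel subalgebra $\fl\cap\fb$, hence into $\fn$. Then $x,y\in\fb$ and $(\bar x,\bar y)=(t_1,t_2)$, as required.

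\smallskip
(ii) We bound the fibers of the projection $\xx\to\ft$ given by $t_1$. When $t_1$ is fixed, $x_s$ is conjugate to $t_1$, so $x$ lies in one of finitely many adjoint orbits $O$. The commuting pairs $(x,y)$ with $x\in O$ form a vector bundle over $O$, of total dimension $\dim O+\dim\g_x=n$. The element $y$ determines $t_2$ up to $W$. So the fibers have dimension at most $n$, and $\dim\xx\le n+r$.

For $\xx\smallsetminus U$, we distinguish three cases.
\begin{itemize}
\item No root vanishes at $t_1$. Then $x$ is regular, and the fiber is empty.
\item Exactly one positive root vanishes at $t_1$. Such $t_1$ form a set of dimension $r-1$. The derived algebra of $\g_{t_1}$ is $\mathfrak{sl}_2$, so an element $x$ that is not regular must be conjugate to $t_1$. Then $\g_x$ contains a Cartan subalgebra, and the $y\in\g_x$ that are not regular in $\g$ form a proper closed subset. The fiber has dimension at most $n-1$.
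\item At least two positive roots vanish at $t_1$. Such $t_1$ form a set of dimension at most $r-2$, and the fiber has dimension at most $n$.
\end{itemize}
In each case the total dimension is at most $n+r-2$.

\smallskip
(iii) Write $U=U_1\cup U_2$, where $U_1$, resp.\ $U_2$, is the set where $x$, resp.\ $y$, is regular. Put $\tx_i=\tx\cap\Pi^{-1}(U_i)$. By \eqref{kostant}, the map $\pi$ is a closed embedding over $\g^r\times\ft$. Hence $\Pi$ is a closed embedding over $U_1$. Moreover, the map of vector bundles $\pi^*T^*Y\to T^*\tg$ is surjective over $\mu^{-1}(\g^r)$. By Lemma \ref{compare}, the scheme $\tx_1$ is its kernel. So $\tx_1$ is a vector bundle of rank $r$ over $\mu^{-1}(\g^r)$, and it is smooth and irreducible of dimension $m$.

The scheme $\tx\subset\tgg$ and the map $\Pi|_\tx$ are symmetric under the exchange of $(x,t_1)$ with $(y,t_2)$. So $\tx_2$ is also smooth and irreducible of dimension $m$, and $\tx_2\to U_2$ is a closed embedding. The open sets $\tx_1$ and $\tx_2$ meet, since both contain $[1,t,t]$ for $t\in\ft^r$. Thus $\tx^{rr}$ is smooth and irreducible of dimension $m$, and $\Pi$ embeds it as a reduced closed subscheme of $U$. By (i), this subscheme is $\xx^{rr}$.\qed

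\end{document}
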